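\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ah}{\hat\alpha}
\newcommand{\om}{\omega}
\newcommand{\sect}[1]{\par\vspace{0.3cm}\noindent{\bf #1}\\*[0.2cm]}
\begin{document}

\begin{center}
{\large\bf Distribution amplitude of the $\rho$ meson from spin-resolved
mass spectra in hard exclusive production off nucleon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We calculate how the mass spectrum of a hadron cluster produced in a hard
exclusive reaction deviates from its asymptotic form, the $e^+e^-$ ratio $R$.
The calculation is at leading twist, covers every spin of the cluster and every
Gegenbauer order, and has no free parameter. For spin one, averaged over masses
$M\gg\Lambda_{\rm QCD}$, the relative deviation at first order in $\alpha_s$ is
at most $(9/2-\pi^2/6)\,C_F\alpha_s(M)/2\pi$. This fixes the normalisation of
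the di-pion amplitude. The sum $a_2^{(\rho)}+a_4^{(\rho)}+\dots$ of the
Gegenbauer coefficients of the $\rho$ meson then follows from a double ratio of
measurable spectra, without the model slope needed in the extraction by Clerbaux
and Polyakov. We also bound the deviation in every spin-one multi-pion channel.
No data are fitted.
\end{abstract}

\sect{1. Introduction}
When the photon virtuality $Q^2$ is much larger than the squared masses and the
momentum transfer, the amplitude of the reaction
\begin{equation}
\gamma_L^*+T\to X+T'
\label{proc}
\end{equation}
factorises \cite{CFS}. The hadron cluster $X$ then enters only through its
distribution amplitude \cite{DGPT,MVP},
\[
\Phi^X(z;\mu)=6z(1-z)\sum_n\Phi^X_n(\mu)\,C_n^{3/2}(2z-1)\,.
\]
We consider isovector $C$-odd clusters of squared mass $s$, for which $n$ is
even. At leading twist the amplitude is
\begin{equation}
{\cal A}^X\propto\sum_n c_n\Phi_n^X(Q)\,,\qquad
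c_0=1\,,\quad c_n=1+O(\alpha_s(Q))\,.
\label{amp}
\end{equation}
Neither the omitted factor nor the $c_n$ depend on $X$ or on
$s$.\footnote{Beyond leading order the $c_n$ are complex and depend on the
target. Our formulae then refer to each helicity amplitude of the target.}
For two pions in the $P$ wave this gives \cite{MVP,CP}
\begin{equation}
\frac{dN^P_{\pi\pi}}{ds}\propto R_{\pi\pi}(s)\,|1+D_1(s)|^2\,,\qquad
D_1(s)=\sum_{n\ge2}c_n b_n(s)\,.
\label{shape}
\end{equation}
Here $R_{\pi\pi}=\frac14(1-4m_\pi^2/s)^{3/2}|F_\pi|^2$, $F_\pi$ is the pion form
factor, and $b_n$ is the $P$-wave part of $\Phi_n^{\pi\pi}$ divided by
$\Phi_0^{\pi\pi}$. By Watson's theorem $b_n$ has no elastic cut. Its value at
the $\rho$ pole $s_\rho$ is the Gegenbauer coefficient $a_n^{(\rho)}$.

Clerbaux and Polyakov \cite{CP} kept $n=2$, left the normalisation free, and
found $a_2^{(\rho)}=-0.10\pm0.20$ at $Q^2=21.2$~GeV$^2$ from HERA data. Such a
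fit needs a model. Indeed, at leading order the substitution
\begin{equation}
\Phi_2\to\lambda\Phi_2+(\lambda-1)\Phi_0\,,\qquad
\Phi_n\to\lambda\Phi_n\quad(n\ge4)
\label{deg}
\end{equation}
multiplies the amplitude by the real constant $\lambda$. It respects
analyticity, Watson's theorem and polynomiality, and it changes no normalised
mass or angular distribution at the given $Q^2$. Yet it multiplies
$1+a_2^{(\rho)}$ by $\lambda$.

In ref.~\cite{CP} this freedom is removed by taking $b_2\propto e^{\bar b_1s}$,
up to a term of order $m_\pi^2$, with the instanton model value
$\bar b_1=-0.75$~GeV$^{-2}$. The data then mainly constrain the product
$\bar b_1a_2^{(\rho)}$. A later instanton calculation gives a slope of the
opposite sign, $0.7$--$0.9$~GeV$^{-2}$ \cite{PS}. Other studies of the di-pion
amplitude \cite{WDIS,Cheng} also use a model for its mass dependence, and fits
to absolute $\rho$ cross sections \cite{FS} use a model of the target. Lattice
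QCD gives $a_2^{(\rho)}=0.132(27)$ at 2~GeV, with the decay $\rho\to\pi\pi$ and
discretisation errors not included \cite{lat}, whereas ref.~\cite{PS} argues
for a negative value.

We fix $\lambda$ from heavier clusters produced in the same reaction. For
$Q^2\to\infty$ their spectrum is proportional to $R(s)$ \cite{BFGMS}. At the
end of ref.~\cite{CP} it was noted that the deviation from this law is governed
by a correlator of two light-ray operators. Two questions were left open: how
well the law holds at higher masses, and whether it holds for partial cross
sections. We answer both by resolving that correlator in the spin of the
cluster.

The correlator is known beyond leading order for a single light-like direction
\cite{MV}, where all spins are summed. Spin projections of the lowest-order
$q\bar q$ amplitude were used in refs.~\cite{MRT,IP}. Here we need the
spin-one part at order $\alpha_s$, which to our knowledge has not been given.

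\sect{2. Deviations from the asymptotic form at given spin}
For a light-like vector $\om$ consider the $\overline{\rm MS}$ operators
\begin{align}
O_n(\om)&=(i\om\!\cdot\!\partial)^n\,\bar\psi\,(\om\!\cdot\!\gamma)
\frac{\tau^3}{2}\,
C_n^{3/2}\!\Big(\frac{\om\cdot\overleftrightarrow D}{\om\cdot\partial}\Big)\psi\,,
\nonumber\\
\langle X(P)|O_n(\om)|0\rangle&=N_n\,(\om\!\cdot\!P)^{n+1}\,\Phi_n^X(\om)\,,
\qquad N_n=\frac{3(n+1)(n+2)}{2(2n+3)}\,.
\end{align}
In the rest frame of $X$ put $\om=(1,{\bf e})$. Then $\Phi_n^X$ is a polynomial
of degree $n+1$ in the unit vector ${\bf e}$. Its spherical harmonics of order
$l$ describe clusters of spin $l$. Rotation invariance gives
\begin{equation}
8\pi^2\sum_X(2\pi)^3\delta^4(P-P_X)\,\Phi_n^X(\om)^*\,\Phi_m^X(\om')
=\sum_{l}r^{(l)}_{nm}(s)\,P_l(\cos\chi)\,,
\label{spec}
\end{equation}
where $l\le\min(n,m)+1$ and $\chi$ is the angle between ${\bf e}$ and
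${\bf e}'$:
\begin{equation}
\cos\chi=1-2y\,,\qquad
y=\frac{s\,(\om\cdot\om')}{2(\om\cdot P)(\om'\cdot P)}\,.
\label{ydef}
\end{equation}
Since $O_0$ is the conserved isovector current,
$r^{(1)}_{00}=\frac23R_1$, where $R_1$ is the isovector part of $R$.
Different spins do not interfere after integration over the orientation of the
cluster. By eq.~(\ref{amp}) the spectrum of spin $l$, summed over channels, is
\begin{equation}
\frac{dN_l}{ds}={\cal N}\sum_{n,m}c_n^*c_m\,r^{(l)}_{nm}(s;\mu=Q)\,,
\label{rate}
\end{equation}
with the same constant ${\cal N}$ for all $s$ and $l$.

To avoid assuming local duality we use the averages
\begin{equation}
\langle f\rangle=\frac{\int ds\,W(s)f(s)}{\int ds\,W(s)}\,,\qquad
W(s)=s^\kappa e^{-\kappa s/M^2}\,,
\label{avg}
\end{equation}
with a fixed integer $\kappa\ge1$ and $\Lambda_{\rm QCD}\ll M\ll Q$. They can
be computed in perturbation theory. To see this, write the time-ordered
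correlator of $O_n(\om)$ and $O_m(\om')$ as
\[
\sum_k(\om\!\cdot\!\om')^k(\om\!\cdot\!P)^{n+1-k}(\om'\!\cdot\!P)^{m+1-k}\,
\Pi_k(s)\,.
\]
These tensor structures remain independent at $s=0$, so the $\Pi_k$ obey
ordinary dispersion relations. By eqs.~(\ref{spec},\ref{ydef}) each
$r^{(l)}_{nm}$ is a linear combination of the functions
$s^{-k}\,{\rm Im}\,\Pi_k$. Its average therefore follows from the Borel
transforms of $s^{\kappa-k}\Pi_k$, to which the operator product expansion
applies. For $k>\kappa$ the pole at $s=0$ adds a term that stays bounded as
$M\to\infty$, while $\int ds\,W\propto M^{2\kappa+2}$. For massless quarks
$\langle r^{(l)}_{nm}\rangle$ thus equals its perturbative value up to terms of
order $\Lambda_{\rm QCD}^4/M^4$.

All results below are derived for each pair $n,m$, and hence for a Gegenbauer
expansion truncated at any order. When we sum over all $n$ we assume that the
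large-$M$ expansion may be taken term by term.

\sect{3. Angular dependence of the vacuum correlator}
Write $H_n=\sum_{j=1}^n1/j$ and $\ah=C_F\alpha_s(M)/2\pi$, with $C_F=4/3$. The
one-loop anomalous dimension of $O_n$ is \cite{ERBL}
\begin{equation}
\gamma_n=\ah g_n\,,\qquad g_n=2H_n+2H_{n+2}-3\,.
\end{equation}
We show that in perturbation theory, at $\mu=M$ and for $l\le\min(n,m)$,
\begin{equation}
r^{(l)}_{nm}=\delta_{nm}\,\frac{\gamma_n}{N_n}\,
\frac{2l+1}{(n+1-l)(n+2+l)}+O(\alpha_s^2)\,,
\label{main}
\end{equation}
while the highest spin has $r^{(n+1)}_{nn}=1/N_n+O(\alpha_s)$. The underlying
link between anomalous dimensions and the non-conservation of twist-two
currents is known from refs.~\cite{Ans}.

Through first order the correlator is $N_c(f_0+\ah f_1)$, where $f_{0,1}$
depend neither on the number of colours $N_c$ nor on the number of flavours
$n_f$. We may therefore find $f_1$ at the Banks--Zaks fixed point \cite{BZ}.
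There the theory is conformal, and $\ah$ can be made arbitrarily small by
taking $N_c$ large and $n_f/N_c$ close to $11/2$.

The $\gamma_n$ are distinct and the mixing of the $O_n$ starts at two loops.
The eigenoperators $\widetilde O_n$ of the mixing matrix are thus related to
the $O_n$ by
\begin{equation}
\Phi_n=\widetilde\Phi_n+\sum_{m<n}B_{nm}\widetilde\Phi_m\,,\qquad
B_{nm}=O(\alpha_s)\,.
\label{rot}
\end{equation}
At the fixed point $\widetilde O_n$ is a conformal primary of spin $J=n+1$ and
dimension $d=J+2+\gamma_n$ \cite{BKM}.\footnote{A special conformal generator
could only map $\widetilde O_n$ on a twist-two operator of spin $n$ with
anomalous dimension $\gamma_n$, and there is none.} Different primaries are
orthogonal. The Euclidean two-point function of each one is proportional to
\[
\frac{(U-Y)^J}{(x^2)^{d}}\,,\qquad U=\om\cdot\om'\,,\quad
Y=\frac{2(\om\cdot x)(\om'\cdot x)}{x^2}\,.
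\]

Its Fourier transform is known \cite{Dob}, and we derive the form we need.
With $(a)_p=a(a+1)\cdots(a+p-1)$, the Leibniz rule gives
\[
T_p\equiv\frac{U^{J-p}(\om\!\cdot\!\partial\;\om'\!\cdot\!\partial)^p
(x^2)^{p-d}}{(-2)^p\,p!\,(d-p)_p}
=\sum_{i=0}^p\binom pi\frac{(d)_i}{i!}\,\frac{U^{J-i}(-Y)^i}{(x^2)^d}\,.
\]
Binomial inversion and the Chu--Vandermonde sum then give
\[
\frac{(U-Y)^J}{(x^2)^d}=\frac{J!}{(d)_J}\sum_{k=0}^J\frac{(d-1)_k}{k!}\,T_{J-k}\,.
\]
The Fourier transform of $(x^2)^{-\delta}$ is
$\pi^2(P_E^2/4)^{\delta-2}\,\Gamma(2-\delta)/\Gamma(\delta)$. We apply it to
$T_{J-k}$, with $\delta=2+\gamma_n+k$, and take the discontinuity at
$P_E^2=-s$. The right-hand side of eq.~(\ref{spec}) for $\widetilde O_n$
becomes
\begin{equation}
K_n\,(s/\mu^2)^{\gamma_n}\;{}_2F_1(-J,\,J+1+\gamma_n;\,1+\gamma_n;\,y)\,.
\label{jac}
\end{equation}

The constant $K_n$ follows from free quarks at $\om=\om'$. A pair with momentum
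fraction $z$ has $\Phi_n=\Phi_0\,C_n^{3/2}(2z-1)/N_n$, and $|\Phi_0|^2$ is
distributed as $6z(1-z)\,dz$. The squared norm of $C_n^{3/2}$ with this weight
is $N_n$, so $K_n=1/N_n+O(\alpha_s)$.

The hypergeometric function in eq.~(\ref{jac}) is proportional to the Jacobi
polynomial $h(c)=P_J^{(\gamma_n,0)}(c)$, $c=\cos\chi$. It satisfies
\[
[(1-c^2)h']'+J(J+1)h=\gamma_n\,[(1+c)h'-Jh]\,.
\]
At first order we may put $h=P_J$ on the right, where
\[
(1+c)P_J'-JP_J=P_J'+P_{J-1}'=\sum_{l<J}(2l+1)P_l\,.
\]
The operator on the left multiplies $P_l$ by $(J-l)(J+l+1)$. This gives
eq.~(\ref{main}) for the $\widetilde O_n$. For $l\le\min(n,m)$ the rotation
(\ref{rot}) adds either two factors $B$, or one factor $B$ times a density that
is already of order $\alpha_s$. Hence eq.~(\ref{main}) holds also for the
$O_n$.

The derivation applies to odd $n$ as well, and $n=1$ provides an independent
check. For a charged flavour combination write $O_1=6\om^\mu\om^\nu T_{\mu\nu}$.
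Equation~(\ref{main}) then says that the spectral density of
$\om^\mu\om^\nu T_{\mu\nu}$ is $(\om\cdot P)^4/80\pi^2$ times $\gamma_1/6$ for
spin zero, and times $3\gamma_1/4$ for spin one, with
$\gamma_1=16\alpha_s/9\pi$. The two matrix elements of $T_{\mu\nu}$ are
proportional to $P_\mu P_\nu-sg_{\mu\nu}/4$ and to
$P_\mu\epsilon_\nu+P_\nu\epsilon_\mu$. Taking the divergence therefore replaces
one factor $\om\cdot P$ by $3s/4$ and by $s/2$ respectively. Up to a sign the
divergence is the hybrid current $g\bar\psi G_{\mu\nu}\gamma^\nu\psi$, and we
obtain for its spectral densities
\begin{equation}
\frac{\alpha_s s^2}{480\pi^3}\quad(l=0)\,,\qquad
\frac{\alpha_s s^2}{240\pi^3}\quad(l=1)\,.
\end{equation}
Both agree with the diagrammatic result in eq.~(7) of ref.~\cite{CN}, where the
current is defined to be twice as large.

\sect{4. Values of the deviations}
We also need $r^{(1)}_{n0}$ and the evolution from $M$ to $Q$. Both follow from
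the work of M\"uller \cite{Mul}. At fixed coupling the lowest eigenfunction of
the two-loop evolution kernel is, with $\bar z=1-z$ and
$\beta_0=(11N_c-2n_f)/3$,
\begin{equation}
6z\bar z\left\{1+\frac{\ah}{2}\Big[\ln^2\frac{\bar z}{z}+2-\frac{\pi^2}{3}\Big]
+\frac{\ah\beta_0}{2C_F}\Big[\ln z\bar z+\frac53\Big]\right\}.
\label{eig}
\end{equation}
For even $n\ge2$ its Gegenbauer coefficients are
$\ah(w_n-\beta_0u_n/C_F)$, where
\begin{equation}
t_n=\frac1{n(n+1)}\,,\qquad u_n=t_n-t_{n+2}\,,\qquad
w_n=4(H_nt_n-H_{n+2}t_{n+2})\,.
\end{equation}
Indeed, the coefficient of $C_n^{3/2}(x)$ in a function $f(x)$ is
$\frac12\int_{-1}^1(P_n-P_{n+2})f\,dx$, and
$\int P_kf\,dx=t_k\int(1-x^2)P_k'f'\,dx$. For even $k\ge2$ the last integral
is $-4$ if $f=\ln(1-x^2)$. If $f=\ell^2$ with $\ell=\ln\frac{1+x}{1-x}$, it is
$16H_k$, because $P_k'=\sum_{j\,{\rm odd},\,j<k}(2j+1)P_j$ and
$\int P_j\ell\,dx=4t_j$.

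At the fixed point $\beta_0$ is of higher order, so $B_{n0}=\ah w_n$.
Orthogonality then gives $r^{(1)}_{n0}=\ah w_n\,r^{(1)}_{00}$ at $\mu=M$. This
is the known radiative correction in the sum rules for $a_n^{(\rho)}$; for
$n=2$ compare eq.~(4.1) of ref.~\cite{BB}.

For running coupling define
\[
L=\frac{\alpha_s(Q)}{\alpha_s(M)}\le1\,,\qquad e_n=\frac{C_Fg_n}{\beta_0}\,,
\qquad E_n=\frac{L-L^{e_n}}{e_n-1}\ge0\,.
\]
The solution in eqs.~(36)--(38) of ref.~\cite{Mul} reads
\[
\Phi_n(Q)=L^{e_n}\Phi_n(M)+\ah\,(e_nw_n-g_nu_n)E_n\,\Phi_0+\dots
\]
The omitted terms are of order $\alpha_s\Phi_m(M)$ with $m\ge2$, or
$\alpha_s^2\Phi_0$. They affect the spin-one matrix only at order $\alpha_s^2$.
Since $3/[N_n\,n(n+3)]=u_n$, we obtain at $\mu=Q$, for $n,m\ge2$,
\begin{align}
\frac{\langle r^{(1)}_{n0}\rangle}{\langle r^{(1)}_{00}\rangle}&=\bar a_n\,,&
\bar a_n&=\ah\left[w_nL^{e_n}+(e_nw_n-g_nu_n)E_n\right],
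\label{mean}\\
\frac{\langle r^{(1)}_{nm}\rangle}{\langle r^{(1)}_{00}\rangle}&=\delta_{nm}V_n\,,&
V_n&=\ah\,g_nu_n\,L^{2e_n}\,.
\label{var}
\end{align}
These are the mean and the variance of the Gegenbauer coefficients of heavy
spin-one clusters, each cluster being weighted with its $e^+e^-$ cross section.
Equation~(\ref{rate}) now gives
\begin{equation}
\Big\langle\frac{dN_1}{ds}\Big\rangle=\tfrac23\,{\cal N}\,\langle R_1\rangle\,
(1+\Delta)\,,\qquad
\Delta=\sum_{n=2,4,\dots}(2\bar a_n+V_n)+O(\alpha_s^2)\,.
\label{delta}
\end{equation}
The corrections to $c_n=1$ enter $\Delta$ only at second order. At first order
$\Delta$ is therefore independent of the target.

For $L=1$ the sums can be done in closed form. The first one telescopes,
$\sum w_n=4H_2t_2=1$. Summation by parts, with $g_0=0$, gives for the second
\begin{align*}
\sum_{n=2,4,\dots}g_nu_n&=2\sum_{n=2,4,\dots}t_n
\Big[\Big(\frac1n+\frac1{n+1}\Big)+\Big(\frac1{n-1}+\frac1{n+2}\Big)\Big]\\
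&=2\Big[\Big(1-\frac{\pi^2}{12}\Big)+\frac14\Big]=\frac52-\frac{\pi^2}{6}\,.
\end{align*}
The combination $L^{e_n}+e_nE_n$ increases with $L$ and equals one at $L=1$.
Thus $\bar a_n\le\ah w_n$, the series converge absolutely, and at first order
\begin{equation}
\Delta\le\Big(\frac92-\frac{\pi^2}{6}\Big)\ah\,,\qquad
V\equiv\sum_nV_n\le\Big(\frac52-\frac{\pi^2}{6}\Big)\ah\,.
\label{bounds}
\end{equation}

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & $g_n$ & $w_n$ & $u_n$ & $\bar a_n/\ah$ & $V_n/\ah$\\
\hline
2 & $25/6$     & $7/12$    & $7/60$   & 0.382 & 0.246\\
4 & $91/15$    & $11/60$   & $11/420$ & 0.118 & 0.059\\
6 & $1027/140$ & $83/1008$ & $5/504$  & 0.052 & 0.022\\
\hline
\end{tabular}
\caption{{\it The first terms of eq.~(\ref{delta}). The last two columns are
for $L=0.6$ and $n_f=4$.}}
\label{tab}
\end{center}
\end{table}

As an example take $\alpha_s(M)=0.3$ and $L=0.6$, which corresponds roughly to
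$M=2$~GeV and $Q=10$~GeV. The terms in Table~\ref{tab} contribute $1.43\,\ah$
to $\Delta$. The remaining terms are positive, and the sums above show that
they add less than $0.34\,\ah$. Hence $\Delta\simeq0.10$ and $V\simeq0.02$.

For the other spins eqs.~(\ref{rate},\ref{main}) give, at the first
non-vanishing order,
\begin{equation}
\frac{\langle dN_l/ds\rangle}{\langle dN_1/ds\rangle}=
\begin{cases}
\dfrac{2(2l+1)}{3l(l+1)}\,L^{2e_{l-1}}\,,& l\ \text{odd},\\[12pt]
\ah\displaystyle\sum_{n\ge l}\frac{(2l+1)\,g_nL^{2e_n}}{N_n(n+1-l)(n+2+l)}\,,
& l\ \text{even}.
\end{cases}
\label{other}
\end{equation}
The odd spins come from the lowest-order $q\bar q$ state and carry no power of
$\alpha_s$. In our example spins three and five add 20\% and 9\% to the rate,
and the sum over $l$ diverges as $L\to1$. The unprojected spectrum thus departs
strongly from $R$ at high mass, which is why we select spin one. The even spins
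have the exotic quantum numbers $0^{+-},2^{+-},\dots$. Leading-twist production
of exotic states was pointed out for $1^{-+}$ in ref.~\cite{Ani}.

\sect{5. Results for the $\rho$ meson and for multi-pion channels}
The $P$-wave di-pion contribution to eq.~(\ref{rate}) is
$\frac23{\cal N}R_{\pi\pi}|1+D_1|^2$. Eliminating ${\cal N}$ with
eq.~(\ref{delta}) we arrive at
\begin{equation}
|1+D_1(s)|^2=(1+\Delta)\;
\frac{dN^P_{\pi\pi}/ds}{\langle dN_1/ds\rangle}\;
\frac{\langle R_1\rangle}{R_{\pi\pi}(s)}\,.
\label{result}
\end{equation}
The first ratio is measured in reaction (\ref{proc}) at fixed $Q^2$, energy and
momentum transfer. The second is measured in $e^+e^-$ annihilation.
Equation~(\ref{result}) determines $|1+D_1(s)|$ point by point and so removes
the freedom (\ref{deg}). It needs no functional form for $D_1$, no information
on the target and no absolute cross section.

At leading order in the hard amplitude, the order used in ref.~\cite{CP}, $D_1$
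is real in the elastic region. We choose the root that tends to the asymptotic
value $D_1=0$. At the pole
\begin{equation}
1+D_1(s_\rho)=\frac13\int_0^1\frac{dz}{z}\,\varphi_\rho(z;Q)
=1+a_2^{(\rho)}+a_4^{(\rho)}+\dots\,,
\label{rho}
\end{equation}
where $\varphi_\rho$ is the distribution amplitude of the longitudinal $\rho$
meson. The real part of $D_1(s_\rho)$ differs from the measured
$D_1(m_\rho^2)$ only at second order in the width. With the truncation of
ref.~\cite{CP}, eq.~(\ref{rho}) gives $a_2^{(\rho)}$ itself.

The statistical sensitivity also improves. Suppose that the model slope were
exact and that $N$ di-pion events were available. Near $a_2^{(\rho)}=0$ the
Fisher information of a shape fit is $4N$ times the variance of
$e^{\bar b_1(s-m_\rho^2)}$. In the window $0.5\le\sqrt s\le1.1$~GeV of
ref.~\cite{CP} this function lies between 0.63 and 1.30. Its standard deviation
is at most half of this range, so the Cram\'er--Rao bound gives
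$\delta a_2^{(\rho)}\ge1.5/\sqrt N$. Equation~(\ref{result}) is a ratio of
counts. With $N_c$ effective spin-one events in the continuum it gives
\[
\delta a_2^{(\rho)}\simeq\tfrac12\sqrt{1/N+1/N_c}\,,
\]
which is $0.7/\sqrt N$ for $N_c=N$.

We now turn to partial cross sections. Let $\Psi$ and $\Psi_0$ be the vectors
with components $\sqrt W\sum_nc_n\Phi_n^X$ and $\sqrt W\,\Phi_0^X$ on the
spin-one states $X$. By eqs.~(\ref{mean})--(\ref{delta}) the angle $\vartheta$
between them obeys
\[
\cos^2\vartheta=\frac{|\langle\Psi_0|\Psi\rangle|^2}{\|\Psi_0\|^2\|\Psi\|^2}
=\frac{|1+\sum_nc_n\bar a_n|^2}{1+\Delta}=1-V+O(\alpha_s^2)\,.
\]
Take any rotation-invariant set of final states, for instance all four-pion
states in a mass bin. Let $p$ be its share of the weighted spin-one events in
reaction (\ref{proc}), and $p_0$ its share of the weighted isovector events in
$e^+e^-$ annihilation. The Cauchy--Schwarz inequality, applied to the set and
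to its complement, gives
$\cos\vartheta\le\sqrt{pp_0}+\sqrt{(1-p)(1-p_0)}$. This is the usual bound on
the statistical distance \cite{Woo},
\begin{equation}
\big|\arcsin\sqrt p-\arcsin\sqrt{p_0}\,\big|\le\vartheta\,,\qquad
\sin^2\vartheta=V+O(\alpha_s^2)\,.
\label{partial}
\end{equation}
In particular $|p-p_0|\le\sin\vartheta$, which is about 0.15 in our example.
Although neither $p$ nor $p_0$ can be computed in perturbation theory, one
perturbative number bounds their difference in all channels at once.

\sect{6. Discussion of the results and conclusions}
We have not obtained a new numerical value of $a_2^{(\rho)}$, and we do not
improve the precision of the lattice result \cite{lat}.
Equation~(\ref{result}) requires the longitudinal cross section and a partial
wave analysis of the multi-pion continuum, and we know of no such data. If all
spins are kept in the denominator, it still gives a lower bound on $|1+D_1|$.

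Like ref.~\cite{CP} we work at leading twist. This is more demanding for a
heavy cluster than for the $\rho$ meson. At small $x_{Bj}$ the leading
logarithmic longitudinal $q\bar q$ cross section contains the factor
$(1-s/Q^2)^2/(1+s/Q^2)^6$ \cite{BEKW}, which is 0.73 at $s=4$~GeV$^2$ and
$Q^2=100$~GeV$^2$. Such terms must be removed, for instance by a fit in
$1/Q^2$, before eq.~(\ref{result}) is applied.

We have not calculated the terms of order $\alpha_s^2$ and
$\Lambda_{\rm QCD}^4/M^4$ in $\Delta$. In the $n=1$ correlator of
ref.~\cite{CN} the gluon condensate is comparable to the perturbative term at
$s\simeq4$~GeV$^2$, which suggests taking $M$ no lower than 2~GeV. An error
$\delta\Delta$ shifts $a_2^{(\rho)}$ by about $\delta\Delta/2$. In our example
a 30\% error in $\Delta$ would shift it by 0.015, and dropping $\Delta$
altogether by 0.05. In the shape fit, by contrast, even the sign of
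$a_2^{(\rho)}$ depends on the model.

The asymptotic law $dN/ds\propto R$ thus holds on average for heavy spin-one
clusters, up to the calculable correction (\ref{delta}). It holds channel by
channel within the limits (\ref{partial}), and it is violated at order
$\alpha_s^0$ by the higher odd spins (\ref{other}). The first of these
statements replaces the model input in the extraction of the $\rho$ meson
distribution amplitude by a perturbative constant.

\end{document}
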